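# Sharp bounds for the Frobenius–Schur exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the Frobenius–Schur exponent of a modular category can be in terms of its global dimension. It divides the square of the dimension, and it divides four times any integer multiple of the dimension. Both bounds are optimal. We also find its maximal order of growth, which answers a question of Czenky, Plavnik and Schopieray. For a semisimple quasi-Hopf algebra $H$ we obtain the optimal bound $\dim(H)^2$. In particular, the exponent of a semisimple Hopf algebra divides the square of its dimension, improving the cube obtained by Etingof and Gelaki in 1999.

## 1. Introduction

We work over $\mathbb C$. Divisibility is understood in the ring of algebraic integers.

By Vafa's theorem, the twist of a modular category $\mathcal M$ has finite order $N(\mathcal M)$. The *Frobenius–Schur exponent* of a spherical fusion category $\mathcal C$ is $N(\mathcal C)=N(\mathcal Z(\mathcal C))$, where $\mathcal Z(\mathcal C)$ is the Drinfeld center. The two definitions agree for modular categories. For a semisimple Hopf algebra $H$ one has $N(\operatorname{Rep}H)=\exp(H)$ [EG, NS1].

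The problem we address is to find the optimal bound for $N$ in terms of the global dimension. Write $\operatorname{Ndim}$ for the product of the distinct Galois conjugates of the global dimension, and $\delta$ for their geometric mean. The best previous results are as follows.

- Etingof [E, Theorem 5.1] proved that $N(\mathcal M)$ divides $\dim(\mathcal M)^{5/2}$. He noted that $5/2$ cannot be replaced by anything less than $2$.
- Ng and Schauenburg [NS1, Theorems 9.1, 9.2] proved that $N(\operatorname{Rep}H)$ divides $\dim(H)^4$ for a semisimple quasi-Hopf algebra $H$. They obtained $\dim(H)^2$ when $H$ is group-theoretical.
- Etingof and Gelaki [EG] proved that $\exp(H)$ divides $\dim(H)^3$ for a semisimple Hopf algebra. Kashina's conjecture (see [EG]) predicts $\dim(H)$. Li [L] recently proved it for group-theoretical Hopf algebras.
- Czenky, Plavnik and Schopieray [CPS, Theorem 4.3] proved that $N(\mathcal M)\le 4\operatorname{Ndim}(\mathcal M)$ when $N(\mathcal M)$ is a prime power. When it has $r$ prime factors, they obtained $N(\mathcal M)\le 8\cdot3^{r-1}\delta^r$. They left open whether $N(\mathcal M)=O(\delta)$ in general [CPS, Remark 4.2].

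We prove the following.

**Theorem A.** *Let $\mathcal M$ be a modular category and $N=N(\mathcal M)$.*

1. *$N$ divides $\dim(\mathcal M)^2$.*
2. *$N$ divides $4m$ for every positive integer $m$ divisible by $\dim(\mathcal M)$. In particular, $N$ divides $4\operatorname{Ndim}(\mathcal M)$.*
3. *$N\le c\,\delta(1+\log\delta)^2$ for an absolute constant $c$. There is a sequence of modular categories with $\delta\to\infty$ and $N\ge c'\delta(\log\delta)^2$, for a constant $c'>0$.*

Part 1 closes the gap in Etingof's theorem. Ising categories have dimension $4$ and $N=16$, so parts 1 and 2 are optimal. Part 3 answers the question of [CPS] in the negative and gives the exact order of growth.

**Theorem B.** *Let $\mathcal C$ be a spherical fusion category.*

1. *$N(\mathcal C)$ divides $2m^2$ for every positive integer $m$ divisible by $\dim(\mathcal C)$.*
2. *If all simple objects have positive integer dimension, then $N(\mathcal C)$ divides $\dim(\mathcal C)^2$.*

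*In particular, $N(\operatorname{Rep}H)$ divides $\dim(H)^2$ for every semisimple quasi-Hopf algebra $H$.*

Part 2 is optimal in every dimension, since $N(\mathrm{Vec}^\omega_{\mathbb Z/n})=n^2$ when $\omega$ generates $H^3(\mathbb Z/n,\mathbb C^\times)$ [NS1]. The factor $2$ in part 1 is necessary (Remark 5.2).

**Theorem C.** *Let $H$ be a semisimple Hopf algebra. Then $\exp(H)$ divides $\dim(H)^2$. Suppose that $p^\mu$ exactly divides $\dim(H)$, with $p$ prime and $\mu\ge1$. If $p$ is odd or $\mu=1$, then $p^{2\mu}$ does not divide $\exp(H)$.*

Thus Kashina's conjecture holds at every prime whose square does not divide $\dim(H)$. In particular, it holds in square-free dimension. We do not prove the conjecture in general.

**Method.** We use some of the tools that Schopieray [S], building on work of Ostrik and Larson, used to bound multiplicities in near-group categories. He passes to the center and controls its twists by induction and Frobenius–Schur indicators. He groups the simple objects into Galois orbits. He then compares the number of roots of unity needed to write a cyclotomic number with the room allowed by the dimension.

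We compare the dimension $p$-adically with the different of a number field. This gives divisibilities, which can be multiplied over the primes. The archimedean orbit counts of [CPS] cannot be combined in this way.

## 2. Background

### Modular categories

See [EGNO] for general facts. Let $\mathcal M$ be modular, with Grothendieck ring $R$ and global dimension $\Delta$. For simple objects $X,Y$, let $d_Y$ be the dimension and $\theta_Y$ the twist. Put
$$S_{XY}=\operatorname{Tr}(c_{Y,X}c_{X,Y}),\qquad T=\operatorname{diag}(\theta_Y),\qquad \chi_Y(X)=\frac{S_{XY}}{d_Y},\qquad f_Y=\frac{\Delta}{d_Y^2}.$$
The $\chi_Y$ are the distinct characters of $R$. Their values are cyclotomic integers, and we write $K_Y$ for the field generated by the values of $\chi_Y$. The *formal codegree* $f_Y$ equals $\sum_X\chi_Y(X)\chi_Y(X^*)$.

The matrix $S/\sqrt\Delta$ is symmetric and unitary. Hence, for $x=\sum_W n_WW\in R\otimes\mathbb C$,
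$$n_W=\sum_Y\frac{\chi_Y(x)\chi_Y(W^*)}{f_Y},\qquad \sum_W|n_W|^2=\sum_Y\frac{|\chi_Y(x)|^2}{f_Y}.\tag{1}$$
Each $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ permutes the simple objects by the rule $\chi_{\hat\sigma Y}=\sigma\circ\chi_Y$.

We use four published results.

**(F1)** [DLN, Theorem II]. There is a root of unity $\gamma$ such that the numbers $t_Y=\gamma\theta_Y$ satisfy $t_{\hat\sigma Y}=\sigma^2(t_Y)$ for all $\sigma$ and $Y$. If $\mathcal M$ is a center, one may take $\gamma=1$.

**(F2)** [E, Theorem 5.1]. $N$ divides $\Delta^{5/2}$.

**(F3)** [NS2, Theorem 6.7]. If $\mathcal M$ is a center, there is a representation of $\mathrm{SL}_2(\mathbb Z/N)$ with
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto T,\qquad \begin{pmatrix}1&0\\-1&1\end{pmatrix}\mapsto U:=S^{-1}TS.$$

**(F4)** [O2, Theorems 2.5, 2.13]. Let $\mathcal M=\mathcal Z(\mathcal C)$, with forgetful functor $F$. On each irreducible representation of the semisimple algebra $K_0(\mathcal C)\otimes\mathbb C$, the ring $R$ acts through $F$ by a character $\chi_Y$. Here $Y$ is a summand of the object induced from $\mathbf 1$, and $\theta_Y=1$.

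### Differents

Let $p$ be a prime and $v$ a valuation of $\overline{\mathbb Q}$ with $v(p)=1$. For a number field $K$ with different $\mathfrak D_K$, put $\partial(K)=v(\mathfrak D_K)$. If $K\subseteq L$, then $\partial(K)\le\partial(L)$. Equality holds if $L$ is obtained by adjoining roots of unity of order prime to $p$.

For $q=p^a\ge3$, the cyclotomic field and its real subfield satisfy
$$\partial(\mathbb Q(\zeta_q))=a-\frac1{p-1},\qquad \partial(\mathbb Q(\zeta_q)^+)=a-\frac1{p-1}-v(\zeta_q-\zeta_q^{-1}).\tag{2}$$

Now let $K$ be abelian, with ramification index $e$ at $p$. The $p$-components of its Dirichlet characters form a group of order $e$. By the conductor–discriminant formula, $\partial(K)$ is the average of $v(\operatorname{cond}\psi)$ over this group [W, Theorems 3.5, 3.11]. At least half of these characters have maximal conductor, so
$$\partial(K)\ge\tfrac12\,v(\operatorname{cond}K).\tag{3}$$
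If $p=2$, then $e$ is a power of $2$. At most one of the characters has conductor $4$, and the other nontrivial ones have conductor at least $8$. Hence
$$\partial(K)\ge 3-4/e\ge2\qquad\text{if }p=2\text{ and }e\ge4.\tag{4}$$

## 3. Proof of Theorem A

The first lemma is a version for fusion rings of the classical relation between conductors and differents.

**Lemma 3.1.** *Let $\chi$ be a ring homomorphism from a fusion ring to $\mathbb C$, and let $K$ be the field generated by its values. Then $f=\sum_b\chi(b)\chi(b^*)$, summed over the basis, lies in $\mathfrak D_K$.*

*Proof.* Distinct characters of a fusion ring are orthogonal [O1, §2]. Thus $\sum_b\chi(b)\,\sigma(\chi(b^*))=0$ for every embedding $\sigma:K\to\mathbb C$ other than the inclusion. For $\alpha\in\mathfrak D_K^{-1}$ it follows that
$$\alpha f=\sum_b\chi(b)\operatorname{Tr}_{K/\mathbb Q}\big(\alpha\chi(b^*)\big).$$
Every trace on the right is an integer. So $f\mathfrak D_K^{-1}\subseteq\mathcal O_K$. ∎

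**Lemma 3.2.** *Suppose that $p^a$ divides the order of $t_Y$, where $a\ge1$, and $a\ge3$ if $p=2$. Then $\partial(K_Y)\ge\lambda(p^a)$, where*
$$\lambda(p^a)=a-\frac1{p-1}-\frac1{p^{a-1}(p-1)}\quad(p\text{ odd}),\qquad \lambda(2^a)=a-2-2^{3-a}.$$

*Proof.* If $\sigma$ fixes $K_Y$, then $\hat\sigma Y=Y$, so $\sigma^2(t_Y)=t_Y$ by (F1). Write $\sigma(\zeta_{p^a})=\zeta_{p^a}^l$. Then $l^2\equiv1\pmod{p^a}$.

For odd $p$ this gives $l\equiv\pm1\pmod{p^a}$, so $K_Y\supseteq\mathbb Q(\zeta_{p^a})^+$. For $p=2$ it gives $l\equiv\pm1\pmod{2^{a-1}}$, so $K_Y\supseteq\mathbb Q(\zeta_{2^{a-1}})^+$. Now apply (2). ∎

Let $p^a$ exactly divide $N$, with $a\ge1$. Since $\theta_Y=t_Y/t_{\mathbf 1}$ for all $Y$, some $t_Y$ has order divisible by $p^a$. As $f_Y$ divides $\Delta$, the two lemmas give
$$v(\Delta)\ge v(f_Y)\ge\partial(K_Y)\ge\lambda(p^a)\qquad(p^a\ne2,4).\tag{5}$$
Also $v(\Delta)\ge 2a/5>0$ by (F2). These inequalities hold for every valuation $v$ above $p$.

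**Part 1.** We must show that $v(\Delta)\ge a/2$. This follows from (5) unless $p^a\in\{2,3,4,8,16\}$. In these cases $a\le4$. Let $e$ be the ramification index of $p$ in $K_{\mathbf 1}$, a field which contains $\Delta=f_{\mathbf 1}$.

If $e\le2$, then $2v(\Delta)$ is an integer, and $2v(\Delta)\ge4a/5>a-1$. So $2v(\Delta)\ge a$.

If $e\ge3$, use the inequality $v(\Delta)\ge\partial(K_{\mathbf 1})$ from Lemma 3.1. For $p=3$, (3) gives $v(\Delta)\ge1/2$. For $p=2$, (4) gives $v(\Delta)\ge2$. Both suffice.

**Part 2.** By (5) and the positivity of $v(\Delta)$, we have $v(\Delta)>a-1$ for odd $p$, and $v(\Delta)>a-3$ for $p=2$. The integer $v(m)$ is at least $v(\Delta)$. So $v(m)\ge a$ for odd $p$, and $v(m)\ge a-2$ for $p=2$.

**Part 3.** We may assume $N\ge3$. Write $\delta=\prod_p p^{\bar v_p}$, where $\bar v_p\ge0$ is the average valuation of the conjugates of $\Delta$. If $p^a$ exactly divides $N$, then (5) gives $\bar v_p\ge a-2/(p-1)$ for odd $p$, and $\bar v_2\ge a-3$. Therefore
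$$N\le 8\,\delta\prod_{p\mid N}p^{2/(p-1)}.$$
Consider the sum $\sum_{p\mid N}(\log p)/(p-1)$. By Mertens' theorem, the primes $p\le\log N$ contribute at most $\log\log N+O(1)$. The remaining primes contribute at most $(2/\log N)\sum_{p\mid N}\log p\le2$. Thus $N\ll\delta(\log N)^2$. Part 1 gives $N\le\delta^2$, and the upper bound follows.

For a prime $p\ge5$, let $\mathcal A_p$ be the integer-spin subcategory of the $\mathfrak{sl}_2$ category at level $p-2$. It is modular, with twists $\zeta_p^{j(j+1)}$ for $0\le j\le(p-3)/2$ and global dimension $p/|1-\zeta_p|^2$. So it has $N=p$ and $\delta=p^{1-2/(p-1)}$.

The invariant $\delta$ is multiplicative under Deligne products. For $\boxtimes_{5\le p\le x}\mathcal A_p$, the estimates of Chebyshev and Mertens give
$$\log\delta\asymp x,\qquad N/\delta=\prod_{5\le p\le x}p^{2/(p-1)}\asymp x^2.$$
This completes the proof of Theorem A. ∎

## 4. An integrality criterion

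In this section $\mathcal M=\mathcal Z(\mathcal C)$. We show that certain functions of the twist are integer combinations of simple objects.

We need the generalized Frobenius–Schur indicators of [NS2], in a form that we derive directly. The idea of reducing indicators modulo a prime comes from the proof of Cauchy's theorem for Hopf algebras in [KSZ].

For any object $X$ of $\mathcal M$ and $n\ge1$, put
$$\beta=c_{X,X^{\otimes(n-1)}}\circ(\theta_X\otimes\mathrm{id})\in\operatorname{Aut}(X^{\otimes n}).$$
Then $\beta^n=\theta_{X^{\otimes n}}$. Define
$$\Psi_nX=\sum_W\operatorname{tr}\big(\beta\mid\operatorname{Hom}(W,X^{\otimes n})\big)\,W .$$
The coefficient of $W$ is a sum of $[X^{\otimes n}:W]$ numbers, each an $n$th root of $\theta_W$. In particular, it is an algebraic integer.

We view elements of $R\otimes\mathbb C$ as column vectors, so that $\Psi_1X=TX$. Put $\Lambda_x=\operatorname{diag}(\chi_Y(x))$.

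**Lemma 4.1.**

1. *$\Psi_nX=U^{-n}\Lambda_XU^n\mathbf 1$. In particular, $\Psi_n$ extends linearly to $R\otimes\mathbb C$.*
2. *Let $n$ be a power of a prime $\ell$, and let $X\in R$ satisfy $X^n\in\ell R$. Then the coefficients of $\Psi_nX$ lie in every prime ideal above $\ell$.*

*Proof.* Let $Y$ be simple. By naturality,
$$(S\Psi_nX)_Y=\operatorname{Tr}\big(c_{Y,X^{\otimes n}}\,c_{X^{\otimes n},Y}\,(\beta\otimes\mathrm{id}_Y)\big).$$
This is the invariant of the link formed by the closure of $\beta$ and its braid axis, the axis being colored by $Y$. That link is the $(2,2n)$ torus link, with framing $n$ on the $X$-component and $0$ on the $Y$-component. Hence
$$(S\Psi_nX)_Y=\operatorname{Tr}\big((c_{Y,X}c_{X,Y})^n(\theta_X^n\otimes\mathrm{id}_Y)\big)=\theta_Y^{-n}\operatorname{Tr}(\theta_{X\otimes Y}^n).\tag{6}$$
Multiplication by $X$ has matrix $S^{-1}\Lambda_XS$, whose transpose is $S\Lambda_XS^{-1}$. The vector of dimensions is $S\mathbf 1$. So (6) reads
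$$S\Psi_nX=T^{-n}S\Lambda_XS^{-1}T^nS\mathbf 1,$$
which is part 1.

For part 2, adding an element of $\ell R$ to $X$ affects neither the hypothesis nor the conclusion. So we may assume that $X$ is an object. The $n$th roots of $\theta_W$ are all congruent modulo any prime above $\ell$, and $[X^{\otimes n}:W]$ is divisible by $\ell$. ∎

Take $X$ simple, $Y=\mathbf 1$ and $n=2$ in (6). This gives
$$d_X\theta_X^2\in\sum_{W\subseteq X\otimes X}\mathbb Z\,d_W\sqrt{\theta_W}.\tag{7}$$

**Proposition 4.2.** *Fix $p$ and $v$, and let $p^a$ exactly divide $N$. Let $x\in R\otimes\mathbb C$, and write $x_Y=\chi_Y(x)$. Assume the following for all simple $Y$.*

- *(a) $x_Y$ is an algebraic integer, and $\sigma(x_Y)=x_{\hat\sigma Y}$ for all $\sigma$.*
- *(b) $x_Y$ depends only on $\theta_Y^{N/p^a}$.*
- *(c) $v(x_Y)\ge v(f_Y)-\partial(K_Y)$.*

*Then $x\in R$, and $F(x)=x_{\mathbf 1}\cdot\mathbf 1$ in $K_0(\mathcal C)$.*

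*Proof.* By (a), $x_Y\in K_Y$. Group the first sum in (1) into Galois orbits. The coefficient of $W$ in $x$ becomes
$$\sum_{\text{orbits}}\operatorname{Tr}_{K_Y/\mathbb Q}\big(x_Y\chi_Y(W^*)/f_Y\big).$$
This is rational. Condition (c), applied to all conjugates of $Y$, says that $x_Y/f_Y$ lies in the inverse different at every prime above $p$. So the coefficient is $p$-integral.

Let $k$ be the least positive integer with $X:=kx\in R$. Suppose that a prime $\ell$ divides $k$. Then $\ell\ne p$.

By (a), $x$ satisfies a monic polynomial over $\mathbb Z$, of degree $r$ say. So $k^rx^n\in R$ for all $n$, and therefore $X^n\in\ell R$ for $n>r$. Choose a power $n>r$ of $\ell$ with $n\equiv1\pmod{p^a}$.

By (b), $\Lambda_X$ is a polynomial in $T^{N/p^a}$. By (F3), the matrices $T^{N/p^a}$ and $U^{n-1}$ come from different factors of
$$\mathrm{SL}_2(\mathbb Z/N)=\mathrm{SL}_2(\mathbb Z/p^a)\times\mathrm{SL}_2(\mathbb Z/(N/p^a)),$$
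so they commute. Lemma 4.1(1) now gives
$$\Psi_nX=U^{-1}\Lambda_XU\mathbf 1=\Psi_1X=TX.$$
The diagonal entries of $T$ are units, so Lemma 4.1(2) shows that $X\in\ell R$. This contradicts the minimality of $k$. Hence $x\in R$.

Finally, by (F4) and (b), $F(x)$ acts by the scalar $x_{\mathbf 1}$ on every irreducible representation of $K_0(\mathcal C)\otimes\mathbb C$. ∎

## 5. Proof of Theorem B

Theorem A(2), applied to $\mathcal Z(\mathcal C)$, settles the odd primes. In this section $p=2$.

**Lemma 5.1.** *Suppose that all simple objects of $\mathcal M$ have positive integer dimension. If $d_Y$ is odd and $2^a$ divides the order of $\theta_Y$, with $a\ge3$, then $\partial(K_Y)\ge a-2$.*

*Proof.* For each simple $W$, list the eigenvalues of $c_{Y,Y}$ on $\operatorname{Hom}(W,Y\otimes Y)$, repeating each $d_W$ times. This gives roots of unity $\eta_i$ with
$$\sum_i\eta_i=d_Y\theta_Y,\qquad \sum_i\eta_i^2=S_{YY}=d_Y\chi_Y(Y)\in K_Y.$$
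So $d_Y^2\theta_Y^2=S_{YY}+2\alpha$, where $\alpha=\sum_{i<j}\eta_i\eta_j$.

Let $\sigma$ fix $K_Y$ and all roots of unity of odd order. Then $v(\sigma(\alpha)-\alpha)>0$, so $v(\sigma(\theta_Y^2)-\theta_Y^2)>1$. The difference of two distinct roots of unity has valuation at most $1$. Hence $\sigma$ fixes $\theta_Y^2$.

It follows that $\zeta_{2^{a-1}}\in K_Y(\zeta_M)$ for some odd $M$. By (2), $\partial(K_Y)=\partial(K_Y(\zeta_M))\ge a-2$. ∎

We prove the two parts of Theorem B together. In part 1 put $\varepsilon=1$. In part 2 put $\varepsilon=0$ and $m=\dim(\mathcal C)$. Let $\mu=v(m)$ and $a=v(N)$. We show by induction on $\mu$ that
$$a\le2\mu+\varepsilon.$$
If $\mu=0$, then $a=0$ by (F2). Suppose that $\mu\ge1$ and $a\ge2\mu+\varepsilon+1$, so that $a\ge3$.

**Step 1: an invertible object.** Define $z\in R\otimes\mathbb C$ by $\chi_Y(z)=\theta_Y^{N/2}\in\{\pm1\}$. We apply Proposition 4.2 to $x=\mathbf 1-z$.

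Condition (a) follows from (F1), and (b) is clear. For (c), we need $v(f_Y)\le1+\partial(K_Y)$ whenever $2^a$ divides the order of $\theta_Y$. For such $Y$, Lemma 3.2 gives $\partial(K_Y)\ge a-3$. There are three cases.

- If $\varepsilon=1$, then $v(f_Y)\le2\mu\le a-2$.
- If $\varepsilon=0$ and $d_Y$ is even, then $v(f_Y)\le2\mu-2\le a-3$.
- If $\varepsilon=0$ and $d_Y$ is odd, then $v(f_Y)=2\mu\le a-1$, and $\partial(K_Y)\ge a-2$ by Lemma 5.1.

So (c) holds. Therefore $z\in R$ and $F(z)=\mathbf 1$.

By (1), the squares of the coefficients of $z$ sum to $\sum_Y1/f_Y=1$. Thus $z$ or $-z$ is a simple object. As $F(z)=\mathbf 1$, the object is $z$. Moreover, $z\ne\mathbf 1$ and $z^2=\mathbf 1$.

**Step 2: a grading.** The object $z$ is the unit object equipped with a nontrivial half-braiding. This half-braiding acts on each simple object $V$ of $\mathcal C$ by a sign $s(V)$. The signs define a faithful grading $\mathcal C=\mathcal C_0\oplus\mathcal C_1$.

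The characters $V\mapsto d_V$ and $V\mapsto s(V)d_V$ are distinct, hence orthogonal. So $\dim(\mathcal C_0)=\dim(\mathcal C)/2$, which divides $m/2$. By induction,
$$v(N(\mathcal C_0))\le2\mu-2+\varepsilon\le a-3.$$

Let $W$ be a simple object of $\mathcal Z(\mathcal C)$. Its double braiding with $z$ is a scalar, so $F(W)$ is homogeneous. If $F(W)\in\mathcal C_0$, restricting the half-braiding gives an object of $\mathcal Z(\mathcal C_0)$ with the same twist. In that case the $2$-part of the order of $\theta_W$ divides $2^{a-3}$.

**Step 3: a contradiction.** Choose a simple $X$ whose twist has order divisible by $2^a$. Every summand $W$ of $X\otimes X$ has $F(W)\in\mathcal C_0$. By (7) and Step 2,
$$\theta_X^2\in K_{\mathbf 1}(\zeta_{2^{a-2}M})\quad\text{for some odd }M.$$

We claim that $v(\operatorname{cond}K_{\mathbf 1})\le a-2$. If $\varepsilon=0$, then $K_{\mathbf 1}=\mathbb Q$. If $\varepsilon=1$, apply Lemma 3.1 to the dimension character of $K_0(\mathcal C)$, whose field of values contains $K_{\mathbf 1}$. This gives $\partial(K_{\mathbf 1})\le v(\dim\mathcal C)\le\mu$. By (3), $v(\operatorname{cond}K_{\mathbf 1})\le2\mu\le a-2$.

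Hence $\theta_X^2\in\mathbb Q(\zeta_{2^{a-2}M'})$ for some odd $M'$. This is impossible, because $a\ge3$ and the order of $\theta_X^2$ is divisible by $2^{a-1}$. ∎

**Remark 5.2.** Let $\mathcal C$ be a Tambara–Yamagami category for $\mathbb Z/3$. It has dimension $6$ and trivial component $\mathrm{Vec}_{\mathbb Z/3}$. A simple object $X$ of the center lying over the other component has $d_X\in\mathbb Z\sqrt3$.

By (7), $\sqrt3\,\theta_X^2$ lies in a cyclotomic field of odd conductor. Since $\mathbb Q(\sqrt3)$ has conductor $12$, the order of $\theta_X$ is divisible by $8$. So $N(\mathcal C)$ does not divide $36$, and the factor $2$ in Theorem B(1) cannot be removed.

## 6. Proof of Theorem C

The first assertion is a case of Theorem B. For the second, let $\mathcal M=\operatorname{Rep}D(H)$, and suppose that $a=v(N)$ equals $2\mu$.

Let $F_1$ and $F_2$ be the restriction functors to the Hopf subalgebras $H$ and $H^{*\mathrm{cop}}$ of $D(H)$. Each is the forgetful functor of a Drinfeld center, up to reversing the braiding. Reversal replaces $\theta_Y$ by $\theta_Y^{-1}$ and $\chi_Y$ by $\chi_{Y^*}$. So (F4), and hence Proposition 4.2, holds for both functors.

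The $D(H)$-module induced from the trivial $H^{*\mathrm{cop}}$-module restricts to the regular $H$-module. By Frobenius reciprocity, the Hom space between the modules induced from the two trivial modules is one-dimensional. Therefore:

> $(*)$ If $W$ is simple and both $F_1(W)$ and $F_2(W)$ contain $\mathbf 1$, then $W=\mathbf 1$.

**The case of odd $p$.** Choose a simple $Y_0$ such that $\xi=\theta_{Y_0}^{N/p}$ has order $p$. Define $x\in R\otimes\mathbb C$ by
$$x_Y=\begin{cases}2-\xi^y-\xi^{-y}&\text{if }\theta_Y^{N/p}=\xi^{y^2}\text{ with }y\in\mathbb F_p^\times,\\ 0&\text{otherwise.}\end{cases}$$
Condition (a) of Proposition 4.2 follows from (F1), and (b) is clear. If $x_Y\ne0$, then Lemma 3.2 gives
$$v(f_Y)-\partial(K_Y)\le2\mu-\lambda(p^a)\le\frac2{p-1}=v(x_Y).$$
So $x=\sum_Wn_WW$ has integer coefficients, and $F_1(x)=F_2(x)=0$.

The average of the Galois conjugates of $2-\xi-\xi^{-1}$ is $2p/(p-1)$. The average of their squares is $6p/(p-1)$. The $f_Y$ are rational, hence constant on Galois orbits. Thus (1) gives
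$$\sum_Wn_W^2=3n_{\mathbf 1}>0,\qquad\text{so}\qquad\sum_{W\ne\mathbf 1}n_W^2=n_{\mathbf 1}(3-n_{\mathbf 1}).$$
Since $F_1(x)=0$, we cannot have $x=3\cdot\mathbf 1$. Hence $n_{\mathbf 1}\in\{1,2\}$, and
$$x=n_{\mathbf 1}\mathbf 1\pm W_1\pm W_2$$
for distinct nontrivial simple objects $W_1,W_2$.

As $F_j(x)=0$, at least one sign is negative, say that of $W_2$. For both $j=1,2$ we then have either
$$F_j(W_2)=n_{\mathbf 1}\mathbf 1+F_j(W_1)\qquad\text{or}\qquad F_j(W_1)+F_j(W_2)=n_{\mathbf 1}\mathbf 1.$$
In either case $F_j(W_2)$ contains $\mathbf 1$. This contradicts $(*)$.

**The case $p=2$, $\mu=1$.** Here $a=2$, and $v(f_Y)\le2$ for all $Y$. Put $n=N/4$. For $\eta\in\{\pm1,\pm i\}$, let $Q_\eta$ be the idempotent with $\chi_Y(Q_\eta)=1$ exactly when $\theta_Y^n=\eta$. By (F1), $\theta_Y^n$ is constant on Galois orbits. Proposition 4.2 therefore gives $4Q_\eta\in R$.

The element $U^n\mathbf 1$ has character values $\theta_Y^n$, so
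$$U^n\mathbf 1=(Q_1-Q_{-1})+i(Q_i-Q_{-i}).$$
Write its coefficient at a simple object $A$ as $r+is$, with $r,s\in\frac14\mathbb Z$.

The element $X_A=\sum_W\chi_A(W^*)W$ has algebraic integer coefficients, and so does $\Psi_nX_A$. The matrix $\Lambda_{X_A}$ is $f_A$ times the coordinate projection onto $A$. Since $U$ is unitary, Lemma 4.1(1) shows that the coefficient of $\mathbf 1$ in $\Psi_nX_A$ is $f_A(r^2+s^2)$. Hence $v(r^2+s^2)\ge-2$. A sum of two integer squares is divisible by $4$ only when both integers are even, so $r,s\in\frac12\mathbb Z$.

Thus $2(Q_i-Q_{-i})\in R$, and so
$$z:=\mathbf 1-2(Q_i+Q_{-i})=\mathbf 1-2(Q_i-Q_{-i})-4Q_{-i}\in R.$$
This element has $\chi_Y(z)=\theta_Y^{N/2}$. By (F4), $F_1(z)=F_2(z)=\mathbf 1$. As in Step 1 of Section 5, $z$ is a nontrivial simple object. This contradicts $(*)$. ∎
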